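\documentclass[11pt, a4paper]{amsart}
\usepackage[lmargin=34mm,rmargin=34mm,tmargin=25mm,bmargin=25mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{enumerate}

\newcommand{\DEF}{\sl}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\Hit}{\textsc{Hit}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Hitting Diamonds by Charging Tolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiorini, Joret, and Pietropaoli gave a $9$-approximation algorithm for turning a vertex-weighted graph into a forest of cacti by deleting vertices of minimum total cost. We give a short, self-contained proof of their theorem, and lower the factor to $4$. The idea is to let every edge carry a toll, which is due if the edge remains on a cycle. Series and parallel reductions then preserve the optimum, and two degree counts complete the analysis.
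\end{abstract}

\maketitle

{\small {\sc Keywords}: Approximation algorithm, local ratio method, cactus.}

\section{Introduction}

All graphs below are finite, undirected, and loopless. Parallel edges are allowed, and two parallel edges form a cycle. A {\DEF diamond} is the union of three internally disjoint paths joining two distinct vertices. In the {\DEF diamond hitting set problem}, we are given a graph with non-negative rational costs on its vertices, and we look for a cheapest set of vertices meeting all diamonds.

The main theorem of Fiorini, Joret, and Pietropaoli~\cite{FJP10} states that this problem has a polynomial-time $9$-approximation algorithm. The purpose of this paper is to give a simple proof, which turns out to yield a factor of $4$.

\subsection{Background and Related Work}

For the feedback vertex set problem, where all cycles must be hit, a factor of $2$ was obtained by Becker and Geiger~\cite{BG96} and by Bafna, Berman, and Fujito~\cite{BBF99}. Both algorithms repeatedly subtract a degree-based function from the costs, as in the local ratio method of Bar-Yehuda and Even~\cite{BE85}. Chudak, Goemans, Hochbaum, and Williamson~\cite{CGHW98} gave a primal-dual analysis.

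Diamonds are harder to handle, mainly because of long chains of cycles: an inclusion-wise minimal solution may cut such a chain once, or may spend a vertex on each of its cycles. The algorithm of~\cite{FJP10} controls these chains through inequalities that depend on the residual costs, a list of cycles maintained across iterations, and a special order for inserting vertices in the solution. It also treats graphs with and without small diamonds separately.

Two later results give constant factors for more general problems. Kim, Lee, and Thilikos~\cite{KLT21} hit all minors consisting of a fixed number of parallel edges, using a structure theorem and a weighted gadget that replaces two-terminal subgraphs. W{\l}odarczyk~\cite{W25} gave a randomized algorithm, based on sampling protrusions, for every finite family of forbidden minors containing a planar graph. Neither work aims at a small constant, and to our knowledge the factor $9$ had not been improved.

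\subsection{Contribution and Key Ideas}

Our first idea is to generalize the problem slightly. Edges may be deleted too, and an edge that remains on a cycle pays a {\DEF toll}. A chain of cycles then behaves exactly like one edge. The cost of this edge is the price of cutting the chain, and its toll is the price of breaking every cycle of the chain. Summarizing a two-terminal subgraph by such prices is also the principle behind the gadget of~\cite{KLT21}. The point of the toll is that no gadget remains in the graph, so that we reach a {\em simple} graph of minimum degree at least $3$.

Our second idea is that, in such a graph, the degree-proportional costs of Becker and Geiger can be used as they are, whether or not there are small diamonds. This takes two short counts, in which tolls play no role. The first is a coarse form of the sparsity inequalities of~\cite{FJP10}. The second adapts the counting of witness cycles used for feedback vertex sets~\cite{CGHW98}.

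Section~\ref{prelim} introduces tolls and Section~\ref{reductions} gives the two reductions. In Section~\ref{main} we describe and analyze the algorithm; no outside result is used. Section~\ref{gap}, which is not needed for the main theorem, shows that the same method also gives the other result of~\cite{FJP10}, the $\Theta(\log n)$ integrality gap of the natural LP relaxation.

\section{Preliminaries}
\label{prelim}

We write $|G|$ and $\|G\|$ for the numbers of vertices and edges of a graph $G$. The {\DEF elements} of $G$ are its vertices and its edges. For a set $X$ of elements, $G-X$ is obtained by deleting the elements of $X$ and all edges incident to a vertex of $X$. If $f$ is a function on elements and $Z$ is a set of elements or a subgraph, then $f(Z)$ is the sum of $f$ over the elements of $Z$.

A graph has no diamond if and only if its cycles are pairwise edge-disjoint. (If two distinct cycles share an edge, then one of them together with a subpath of the other is a diamond. The converse is clear.) Such a graph is a {\DEF forest of cacti}. A set $X$ of elements is a {\DEF hitting set} if $G-X$ is a forest of cacti.

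An {\DEF instance} $(G,c,t)$ consists of a graph $G$, a cost $c(x)\geqslant 0$ for every element $x$, and a toll $t(e)\geqslant 0$ for every edge $e$. The {\DEF total cost} of a hitting set $X$ is
$$
\cost_{c,t}(X) := c(X) + t\big(\{e : e \text{ is an edge of a cycle of } G-X\}\big),
$$
and $\OPT(G,c,t)$ denotes its minimum. For fixed $X$, the total cost is linear in $(c,t)$. Deleting an element of $G$ cannot increase the optimum, since hitting sets can be restricted to the smaller graph.

A {\DEF witness} for $x\in X$ is a cycle of $G$ whose only element in $X$ is $x$. We say that $X$ is {\DEF pruned} if each of its elements has a witness. If $x$ has no witness, then removing $x$ from $X$ does not change the set of cycles of $G-X$. By repeating this, we can {\DEF prune} any hitting set in polynomial time. The result is a pruned hitting set with the same cycles left over, so its total cost is no larger.

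\section{Reductions}
\label{reductions}

Each of the following operations replaces two edges by a new edge $g$, and leaves all other costs and tolls unchanged.

\smallskip
\noindent{\bf Series reduction.} Let $v$ be a vertex of degree $2$, with incident edges $e=uv$ and $f=vw$, where $u\neq w$. Replace $e,v,f$ by an edge $g=uw$, with
$$
c(g) := \min\{c(e),c(v),c(f)\}, \qquad t(g) := t(e)+t(f).
$$

\noindent{\bf Parallel reduction.} Let $e,f$ be parallel edges with $t(e)=t(f)=0$. Replace them by an edge $g$ with the same ends, with
$$
c(g) := c(e)+c(f), \qquad t(g) := \min\{c(e),c(f)\}.
$$

\begin{lemma}
\label{lem:reduce}
Let $G'$ be obtained from $G$ by a series or parallel reduction. Then a hitting set of either graph can be converted, in polynomial time, into a hitting set of the other without increasing the total cost.
\end{lemma}

\begin{proof}
Consider a series reduction. Replacing $e,v,f$ by $g$ is a bijection between the cycles of $G$ and those of $G'$. It preserves the sum of the tolls along a cycle, and it preserves whether two cycles share an edge. Given a hitting set of $G$, replace its intersection with $\{e,v,f\}$, if non-empty, by $g$. Given a hitting set of $G'$, replace $g$, if present, by the cheapest of $e,v,f$. In both directions the surviving cycles correspond, and the cost of the deleted elements does not increase.

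Now consider a parallel reduction, say with $c(e)\leqslant c(f)$. Thus $t(g)=c(e)$. From a hitting set $X$ of $G$ we obtain a hitting set $X'$ of $G'$ as follows.
\begin{itemize}
\item If $X$ contains both $e$ and $f$, replace them by $g$. The remaining graph and the total cost are unchanged.
\item If $X$ contains exactly one of them, let $X':=X-\{e,f\}$. Then $G'-X'$ is $G-X$ with the other edge renamed $g$. We save at least $c(e)$ and pay at most the toll $t(g)=c(e)$.
\item If $X$ contains neither, let $X':=X$. A cycle of $G'-X'$ through $g$ would give two cycles of $G-X$ sharing an edge, one through $e$ and one through $f$. So every cycle of $G'-X'$ avoids $g$ and is a cycle of $G-X$.
\end{itemize}
Conversely, from a hitting set $X'$ of $G'$ we obtain a hitting set $X$ of $G$.
\begin{itemize}
\item If $g\in X'$, replace it by $e$ and $f$.
\item If $g$ lies on a cycle of $G'-X'$, let $X:=X'\cup\{e\}$. Then $G-X$ is $G'-X'$ with $g$ renamed $f$, and we pay $c(e)$ instead of $t(g)$.
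\item Otherwise, let $X:=X'$. The only cycle of $G-X$ that can contain $e$ or $f$ is the one formed by these two edges. It pays no toll, and shares no edge with another cycle.\qedhere
\end{itemize}
\end{proof}

\section{A 4-approximation algorithm}
\label{main}

\subsection{The algorithm}

Let $d(v)$ denote the degree of a vertex $v$ in $G$, and put $d(e):=2$ for every edge $e$. The procedure is given in Algorithm~\ref{algo}.

\begin{algorithm}[ht]
\caption{\label{algo}$\Hit(G,c,t)$. Execute the first step that applies.}
\begin{enumerate}[1.]
\item If $G$ has no vertex, return $\varnothing$.
\item If a vertex $v$ has degree at most $1$, return $\Hit(G-v,c,t)$.
\item If an element $x$ has cost $0$, return $\Hit(G-x,c,t)\cup\{x\}$.
\item If a series or parallel reduction is possible, perform it and call $\Hit$ on the new instance. Convert the answer by Lemma~\ref{lem:reduce} and return it.
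\item Otherwise, define $(c_0,t_0)$ as follows.
\begin{enumerate}[(a)]
\item If $G$ has parallel edges $e,f$, with ends $u,v$, name them so that $t(e)>0$. Let $c_0$ and $t_0$ be the indicator functions of $\{u,v,e,f\}$ and $\{e\}$, respectively.
\item If $G$ is simple, let $c_0:=d$ and $t_0:=0$.
\end{enumerate}
Let $\varepsilon$ be maximum such that $(c_1,t_1):=(c,t)-\varepsilon\,(c_0,t_0)$ is non-negative. Compute $\Hit(G,c_1,t_1)$, prune this set, and return it.
\end{enumerate}
\end{algorithm}

In Step~5(a), one of the two edges does have a positive toll, since no parallel reduction is possible. In Step~5(b), the graph has minimum degree at least $3$, since Steps~2 and~4 do not apply.

\subsection{Two degree inequalities}

In this subsection, $G$ is a simple graph of minimum degree at least $3$, and degrees are always taken in $G$. The {\DEF surplus} of an element $x$ is $s(x):=d(x)-2$. Edges have surplus $0$, and for every set $Z$ of elements,
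$$
s(G)=2(\|G\|-|G|), \qquad s(G-Z)=s(G)-s(Z), \qquad d(Z)=s(Z)+2|Z|.
$$
Since $\lfloor k/2\rfloor\leqslant k-2$ for all integers $k\geqslant 3$, we have the following.
\begin{equation}
\label{star}
\text{In a family of edge-disjoint cycles, at most $s(v)$ cycles contain the vertex $v$.}
\end{equation}

\begin{lemma}
\label{lem:lower}
Every hitting set $Y$ satisfies $s(G)+2|Y|\leqslant 4\,d(Y)$.
\end{lemma}

\begin{proof}
Let $q$ be the number of cycles of $F:=G-Y$. These cycles are edge-disjoint and have at least three vertices each, so \eqref{star} gives $3q\leqslant s(G)-s(Y)$. Removing one edge from each of them leaves a forest, so $\|F\|-|F|\leqslant q$. Deleting an element $y$ lowers the number of edges minus the number of vertices by at most $d(y)-1=s(y)+1$. Hence
$$
\tfrac12\, s(G)=\|G\|-|G| \leqslant s(Y)+|Y|+q \leqslant \tfrac23\, s(Y)+|Y|+\tfrac13\, s(G).
$$
That is, $s(G)\leqslant 4s(Y)+6|Y| = 4\,d(Y)-2|Y|$.
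\end{proof}

\begin{lemma}
\label{lem:upper}
If $X$ is pruned and $Y$ is a hitting set, then $d(X)\leqslant s(G)+2|Y|$.
\end{lemma}

\begin{proof}
Choose a witness $C_x$ for each $x\in X$. These cycles are distinct, and each $C_x-x$ is a path in $G-X$ with at least two vertices. For a component $K$ of $G-X$, let $X_K$ be the set of those $x\in X$ whose path lies in $K$. The sets $X_K$ partition $X$.

The sum of the degrees of the vertices of $K$ counts the pairs $(v,e)$, where $v\in V(K)$ and $e$ is an edge of $G$ incident to $v$. A spanning tree of $K$ gives $2|K|-2$ pairs. Each $x\in X_K$ gives two more: take either end $v$ of the path $C_x-x$, with the edge $e$ of $C_x$ at $v$ that is not on this path. No pair is counted twice, because $e$ is not in $K$ and determines $x$. Indeed, $x=e$ if both ends of $e$ are in $K$, and otherwise $x$ is the end of $e$ outside $K$. Subtracting $2|K|$ from the count, we get
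\begin{equation}
\label{eq:component}
2|X_K| \leqslant s(K)+2.
\end{equation}

Let $U_K$ be the union of the cycles $C_x$ with $x\in X_K$. If $Y$ contains no element of $U_K$, then these are cycles of $G-Y$, so they are edge-disjoint. Each has at least two vertices in $K$, so in this case \eqref{star} improves \eqref{eq:component} to $2|X_K|\leqslant s(K)$.

The graphs $U_K$ are pairwise vertex-disjoint, as $V(U_K)\subseteq V(K)\cup X_K$. Thus $Y$ meets at most $|Y|$ of them. Summing over all $K$ yields
$$
2|X|\leqslant s(G-X)+2|Y|,
$$
and it remains to add $s(X)$ to both sides.
\end{proof}

\subsection{Analysis of the algorithm}

\begin{lemma}
\label{lem:analysis}
Algorithm~\ref{algo} runs in polynomial time and returns a hitting set $X$ with $\cost_{c,t}(X)\leqslant 4\,\OPT(G,c,t)$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the number of elements plus the number of non-zero costs and tolls. Steps~2--4 lower the first term and do not raise the second (recall that all costs are positive in Step~4). Step~5 keeps the first term and lowers the second. So there are at most $\Phi\leqslant 2|G|+3\|G\|$ recursive calls. Each call at most doubles the largest of all costs and tolls, and multiplies their common denominator by at most $|G|$. Hence the running time is polynomial.

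We prove the rest by induction on $\Phi$. Step~1 is trivial. In Steps~2--4, the optimum of the new instance is at most $\OPT(G,c,t)$, and the hitting set found for it becomes a hitting set of $G$ of no larger total cost. This is clear in Step~3, holds in Step~2 because $v$ lies on no cycle, and is Lemma~\ref{lem:reduce} in Step~4.

Consider Step~5, and let $Y$ be an optimal hitting set for $(G,c,t)$. We claim that
\begin{equation}
\label{eq:local}
\cost_{c_0,t_0}(X)\leqslant 4\,\cost_{c_0,t_0}(Y).
\end{equation}
In case~(a), every hitting set has total cost between $1$ and $4$ with respect to $(c_0,t_0)$: it pays the toll of $e$ if it contains none of $u,v,e,f$, and does not if it contains all four. In case~(b), since $X$ is pruned, Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
$$
d(X)\leqslant s(G)+2|Y|\leqslant 4\,d(Y).
$$
This proves~\eqref{eq:local}. By induction, and because pruning does not increase the total cost, we also have $\cost_{c_1,t_1}(X)\leqslant 4\,\cost_{c_1,t_1}(Y)$. Adding $\varepsilon$ times~\eqref{eq:local}, we obtain $\cost_{c,t}(X)\leqslant 4\,\cost_{c,t}(Y)$.
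\end{proof}

\begin{theorem}
\label{thm:main}
The diamond hitting set problem has a deterministic polynomial-time $4$-approximation algorithm.
\end{theorem}

\begin{proof}
Give each edge $uv$ the cost $\min\{c(u),c(v)\}$ and the toll $0$. The optimum of this instance is at most that of the original problem. Run Algorithm~\ref{algo}, and replace each edge in its output by its cheaper end. This gives a set of vertices meeting all diamonds, at no extra cost. Lemma~\ref{lem:analysis} completes the proof.
\end{proof}

\section{Integrality gap}
\label{gap}

The natural LP relaxation minimizes $\sum_v c(v)\,y(v)$ over all non-negative functions $y$ on the vertices such that $y(V(D))\geqslant 1$ for every diamond $D$. As in~\cite{FJP10}, we bound its integrality gap from below with graphs of large girth, and from above with diamonds of logarithmic size. We use two standard facts about girth.
\begin{enumerate}[(G1)]
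\item For every $k\geqslant 3$, there is a simple $3$-regular graph of girth at least $k$ with $2^{O(k)}$ vertices~\cite{ES63}.
\item A simple graph with at most $n$ vertices and average degree at least $\delta>2$ has a cycle of length at most $2\log_{\delta-1}n+2$~\cite{AHL02}.
\end{enumerate}

\begin{proposition}[\cite{FJP10}]
On graphs with $n$ vertices, the natural LP relaxation has integrality gap $\Theta(\log n)$.
\end{proposition}

\begin{proof}
Take a graph $G$ as in (G1), with unit costs. By Lemma~\ref{lem:lower}, at least $|G|/10$ vertices are needed to meet all diamonds, whereas the constant function $1/k$ is feasible for the LP. So the gap is at least $k/10$. Padding with isolated vertices gives the lower bound for all large $n$.

For the upper bound, let $L:=2\log_{4/3}n+2$. Let $G$ be a simple graph of minimum degree at least $3$ with at most $n$ vertices. If its cycles of length at most $L$ were pairwise edge-disjoint, there would be at most $s(G)/3$ of them, by~\eqref{star}. Removing an edge from each would leave at least $|G|+s(G)/6\geqslant 7|G|/6$ edges and no cycle of length at most $L$, contrary to (G2). So two of these cycles share an edge, and $G$ has a diamond with at most $4L$ elements. Modify Step~5(b) by taking for $c_0$ the indicator function of such a diamond.

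A {\DEF fractional solution} of an instance $(G,c,t)$ consists of non-negative functions $y$ on the elements and $z$ on the edges, such that
$$
y(D)\geqslant 1 \qquad\text{and}\qquad z(e)+2y(C)\geqslant 1
$$
for every diamond $D$, every cycle $C$, and every edge $e$ of $C$. Its {\DEF value} is $\sum_x c(x)y(x)+\sum_e t(e)z(e)$. Steps~2--4 do not increase the minimum value. In Steps~2 and~3, restrict $y$ and $z$. In a series reduction, put $y(g):=y(e)+y(v)+y(f)$ and $z(g):=\min\{z(e),z(f)\}$. In a parallel reduction, put $y(g):=\min\{y(e),y(f)\}$ and $z(g):=|y(e)-y(f)|$. In each case the value does not increase. All constraints are inherited, except those involving $z(g)$ after a parallel reduction. For these, let $C$ be a cycle through $g$. Then $C-g$ forms a diamond with $e$ and $f$, so
$$
z(g)+2y(C)\geqslant y(e)+y(f)+y(C-g)\geqslant 1.
$$

With respect to $(c_0,t_0)$, in Step~5(a) every hitting set has total cost at most $4$ and every fractional solution has value at least $1/2$. In the new Step~5(b), these bounds are $4L$ and $1$. Since $4L\geqslant 8$, the induction of Lemma~\ref{lem:analysis}, with a fractional solution in place of $Y$, shows that the output has total cost at most $4L$ times the minimum value.

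Finally, apply this to the instance built in the proof of Theorem~\ref{thm:main}. Its tolls are zero, so a solution of the natural LP extends to a fractional solution of the same value, by setting $y(e):=0$ and $z(e):=1$ on every edge. Hence the gap is at most $4L$.
\end{proof}

\end{document}
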